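\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}{Definition}

\newcommand{\hck}{{\sffamily Heterogeneous Cap-$k$-Center}\xspace}
\newcommand{\alloc}{\texorpdfstring{$Q|f_i|C_{min}$}{Q|fi|Cmin}\xspace}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}
\newcommand{\ceil}[1]{\lceil #1\rceil}

\begin{document}
\title{Heterogeneous Capacitated $k$-Center:\\ A Short Proof with Constant Violation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{heterogeneous capacitated $k$-center problem}, a given list of capacities must be placed at distinct locations of a metric space so that every client can be served from nearby. Chakrabarty, Krishnaswamy and Kumar gave a polynomial time algorithm that approximates the radius within $O(1)$ and exceeds capacities by a factor $O(\log n)$. We give a short, self-contained proof of their theorem, using a greedy clustering, a small linear program that is rounded down, and an exchange argument. The proof also removes the logarithm, and yields the following in polynomial time.
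\begin{itemize}
\item A $25$-approximation to the radius that exceeds capacities by a factor of at most $112$.
\item An $8$-approximation for the underlying max-min allocation problem with cardinality constraints.
\end{itemize}
Constant factors for both problems were left open in that work.
\end{abstract}

\section{Introduction}

In the capacitated $k$-center problem one opens $k$ centers in a metric space, each able to serve a fixed number of clients, and tries to keep every client close to its center. Chakrabarty, Krishnaswamy and Kumar~\cite{CKK} proposed a variant in which the $k$ capacities differ and the algorithm decides where each one goes. It models, for example, the placement of servers of unequal power in a network. This paper gives a short proof of their main theorem.

\begin{definition}[The \hck Problem]
The input is a metric $d$ on a set $F\cup C$ of locations and clients, together with positive capacities $c_1,\dots,c_k$, where $k\le |F|$. A solution installs the capacities at distinct locations and assigns each client to one of these locations, so that a location with capacity $c$ serves at most $c$ clients. Its \emph{radius} is the largest distance from a client to its location. We assume that a solution exists, and write $\opt$ for the least radius.
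\end{definition}

Constant-factor approximations are known when all capacities are equal~\cite{BKP,KS}, and also when each location comes with its own capacity~\cite{CHK,An}. The freedom to move unequal capacities around brings in a packing problem that those versions do not have.

\subsection*{Connection to Max-Min Allocation}

Suppose the metric consists of far-apart clusters of coincident points. Each cluster then needs enough capacity for its own clients, and can hold only as many capacities as it has locations. This is the following problem, identified in~\cite{CKK}.

\begin{definition}[\alloc]
There are jobs with positive capacities $c_j$, and machines with demands $D_i$ and integer cardinality bounds $f_i$. An \emph{allocation} gives disjoint sets of jobs to the machines, at most $f_i$ of them to machine $i$. It is \emph{$\beta$-approximate} if each machine $i$ receives total capacity at least $D_i/\beta$. The instance is \emph{feasible} if it has a $1$-approximate allocation. A \emph{$\beta$-approximation algorithm} finds a $\beta$-approximate allocation in every feasible instance.
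\end{definition}

Deciding feasibility is strongly NP-hard, so the radius cannot be approximated at all if capacities must be respected exactly~\cite{CKK}. One therefore relaxes both quantities.

\begin{definition}[$(a,b)$-Bicriteria Approximation]
An $(a,b)$-bicriteria approximation algorithm installs the given capacities at distinct locations and assigns the clients with radius at most $a\cdot\opt$, so that a location with capacity $c$ serves at most $\ceil{bc}$ clients.
\end{definition}

\subsection{Results}

The main theorem of~\cite{CKK} (Theorem~1.3 of the arXiv version) is a polynomial time $(O(1),O(\log n))$-bicriteria approximation for \hck. We prove it in the following stronger form.

\begin{theorem}\label{thm:main}
\hck has a deterministic polynomial time $(25,112)$-bicriteria approximation algorithm.
\end{theorem}

Theorem~\ref{thm:main} follows at once from the next two theorems. The first is a reduction that uses the allocation algorithm as a black box.

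\begin{theorem}\label{thm:red}
A polynomial time $\beta$-approximation algorithm for \alloc gives a polynomial time $(25,14\beta)$-bicriteria approximation algorithm for \hck.
\end{theorem}

The second improves on the logarithmic factor of~\cite[Theorem~1.5]{CKK}.

\begin{theorem}\label{thm:alloc}
\alloc has a deterministic polynomial time $8$-approximation algorithm.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:alloc} answer the two questions in the conclusion of~\cite{CKK}. We have not optimized the constants. That paper also obtains violation $1+\varepsilon$ with a logarithmic radius in quasi-polynomial time, and violation $2+\delta$ when capacities may share a location. Those results are incomparable with ours, and we do not reprove them.

\subsection{Outline of Techniques}

The proof in~\cite{CKK} solves an LP and then uses region growing, guided by the LP solution, to split the instance into two kinds of clusters. One kind is rounded directly. The other forms a \alloc instance, whose configuration LP is rounded in four stages. A round-and-cut procedure makes the two kinds agree on how to share the capacities. Our proof uses neither region growing, nor the configuration LP, nor round-and-cut. It has three steps.

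\medskip\noindent{\bf One Kind of Cluster.}
Join each location to the clients within distance $\opt$. Looking only at this graph, we partition the locations into groups of constant diameter. Each group $S_w$ has a nearby \emph{leader} $w$ whose degree is at least that of every member. Rounding a fractional solution down inside $S_w$ strands only $O(\deg w)$ clients. We send them to the group that \emph{contains} $w$, which need not be $S_w$. The partition is built so that, in an optimal solution, each group has capacity at least the total degree of the leaders it contains. We demand this much capacity outright, so the stranded clients are absorbed after a single move.

\medskip\noindent{\bf Guessing the Spare Capacities.}
Some capacities of the optimum meet these mandatory demands. The rest, which we call \emph{spare}, serve the remaining clients. Since we may overload them, it is enough to know within a factor of two how many spare capacities have load at least $2^p$, for each $p$. These counts are monotone in $p$, which leaves only polynomially many possibilities. For each one, a small LP tells us how much capacity each group should ask for.

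\medskip\noindent{\bf Package-Merge.}
For \alloc, we round all numbers to powers of two and replace each cardinality bound by a lower bound on job size. The resulting problem can be solved exactly by working upward from the smallest size. If one package of that size is enough for some machine, we serve the machine. Otherwise we merge the smallest packages in pairs.

\medskip
It is shown in~\cite[Section~8.1]{CKK} that convex relaxations of the set of feasible job supplies lose an almost logarithmic factor. This barrier does not affect us, since our LP never has to certify that an allocation exists.

\subsection{Related Work}

The closest work is~\cite{CKK}, and we know of no other proof or improvement of its main theorem. Besides the connection to \alloc, we take several ideas from it: sets of locations that contain the whole neighborhood of a set of clients, forming clusters in decreasing order of usable capacity, rounding down within geometric size classes, charging unserved clients to nearby ones, and trading a cardinality bound for a size threshold (Remark~2 there). None of its lemmas is used.

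Choosing a maximal well-separated set in a threshold graph goes back to Hochbaum and Shmoys~\cite{HS}, and choosing it in order of weight to Plesn\'ik~\cite{Ple}. Passing leftover demand to a neighboring cluster is familiar from capacitated $k$-center~\cite{KS,An}. Guessing logarithmically many rounded numbers in polynomial time is a standard device; see Chekuri and Khanna~\cite{ChK} and, for monotone sequences, Chakrabarty and Swamy~\cite{CS}.

The pairing step in Section~\ref{sec:alloc} is adapted from the package-merge algorithm of Larmore and Hirschberg~\cite{LH} for the coin collector's problem. That divisible sizes make packing and covering tractable was shown by Coffman, Garey and Johnson~\cite{CGJ}. For capacitated $k$-median, where capacities are tied to locations, Dai and Li~\cite{DL} recently simplified the known bicriteria algorithms by different means.

\subsection{Roadmap}

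Section~\ref{sec:prelim} fixes notation and describes the guesses. Section~\ref{sec:red} proves Theorem~\ref{thm:red}, and Section~\ref{sec:alloc}, which can be read independently, proves Theorem~\ref{thm:alloc}.

\section{Technical Preliminaries}\label{sec:prelim}

We use two standard facts. Linear programs can be solved in polynomial time. Also, if clients can be fractionally assigned to bins along allowed pairs, subject to integer bounds on the bins, then a maximum flow computation finds an integral assignment with the same properties.

For a candidate radius $r$, let $G$ be the bipartite graph joining $i\in F$ to $j\in C$ whenever $d(i,j)\le r$. Neighbors, degrees and \emph{hops} refer to $G$. Vertices within $h$ hops of each other are at distance at most $hr$. We will give a procedure that either fails or assigns every client within $25$ hops, and that does not fail when $r=\opt$. Since $\opt$ is one of the distances $d(i,j)$, it suffices to try them in increasing order. The procedure may leave some capacities unused. As $k\le|F|$, these can be installed at vacant locations afterwards.

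Let $n=|C|$ and $L=\floor{\log_2 n}+1$. The indices $p,q$ range over $\{0,\dots,L-1\}$.

\begin{definition}[Profile]
A \emph{profile} is a sequence $N_0\ge N_1\ge\dots\ge N_{L-1}$ with entries in $\{0,1,2,4,\dots,2^{L-1}\}$.
\end{definition}

\begin{claim}\label{clm:profile}
There are at most $4n^2$ profiles. For any integers $n\ge M_0\ge\dots\ge M_{L-1}\ge0$, some profile satisfies $N_p\le M_p\le 2N_p$ for all $p$.
\end{claim}
\begin{proof}
A profile is a multiset of $L$ elements drawn from $L+1$ values, so there are $\binom{2L}{L}\le4^L\le4n^2$ of them. For the second statement, round each nonzero $M_p$ down to a power of two.
\end{proof}

\section{Reduction to Max-Min Allocation via Greedy Clustering}\label{sec:red}

In this section we prove Theorem~\ref{thm:red}. We begin with the partition of the locations.

\begin{theorem}[Decomposition]\label{thm:decomp}
In polynomial time one can find a set $W\subseteq F$ of \emph{leaders} and a partition of $F$ into possibly empty \emph{groups} $(S_w)_{w\in W}$ such that the following hold for every $w\in W$.
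\begin{enumerate}
\item[(a)] Every $i\in S_w$ is within $8$ hops of $w$ and has $\deg i\le\deg w$.
\item[(b)] At least $D_w:=\sum_{u\in W\cap S_w}\deg u$ clients have all their neighbors in $S_w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Scan the locations in non-increasing order of degree, and make a location a leader if no earlier leader is within $4$ hops of it. Then every location $i$ has a leader $\sigma(i)$ within $4$ hops with $\deg\sigma(i)\ge\deg i$.

For a leader $u$, let $T_u$ be the set of locations within $2$ hops of $u$. Leaders are more than $4$ hops apart, so these sets are disjoint. Partition $F$ into \emph{blocks}: the sets $T_u$, and a singleton for every other location. In each block pick a location $i$ of maximum degree, and put the whole block into $S_{\sigma(i)}$. Every member of the block is within $4$ hops of $i$, which proves~(a).

If a leader $u$ lies in $S_w$, then $T_u\subseteq S_w$. So each of the $\deg u$ clients adjacent to $u$ has all its neighbors in $S_w$. No client is adjacent to two leaders, which proves~(b).
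\end{proof}

\subsection{Algorithm Description}

For a profile $N$, the program $\mathrm{LP}(N)$ has two kinds of non-negative variables. The variable $x_{jw}$ is the extent to which client $j$ is sent to group $S_w$. It is fixed to $0$ unless $j$ has a neighbor in $S_w$. The variable $y_{wp}$ stands for the number of spare capacities in $S_w$ with load in $[2^p,2^{p+1})$. It is fixed to $0$ unless $2^p\le\deg w$. The constraints are
\begin{alignat}{2}
\textstyle\sum_{w} x_{jw}&=1 &\qquad&\forall j\in C,\tag{L1}\label{L1}\\
\textstyle\sum_{j} x_{jw}&\le\textstyle D_w+\deg w+2\sum_p 2^p y_{wp} &&\forall w\in W,\tag{L2}\label{L2}\\
\textstyle\sum_p y_{wp}&\le|S_w| &&\forall w\in W,\tag{L3}\label{L3}\\
\textstyle\sum_w\sum_{q\ge p}y_{wq}&\le 2N_p &&\forall p.\tag{L4}\label{L4}
\end{alignat}
The procedure computes the decomposition and then does the following for each profile $N$.
\begin{enumerate}
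\item Find any solution $(x,y)$ of $\mathrm{LP}(N)$. If there is none, go to the next profile.
\item For each leader $w$, put
\[
V_w:=\sum_p 2^p\floor{y_{wp}/2},\qquad E_w:=\max(D_w,V_w).
\]
Let $\mathcal I$ be the \alloc instance whose jobs are all $k$ capacities, and which has a machine with demand $E_w$ and cardinality bound $|S_w|$ for each $w\in W$.
\item Run the $\beta$-approximation algorithm on $\mathcal I$. If it returns a $\beta$-approximate allocation, install the jobs of each machine $w$ at distinct locations of $S_w$, assign the clients by Lemma~\ref{lem:sound} below, and stop.
\end{enumerate}
The procedure fails if it runs out of profiles.

\subsection{Algorithm Analysis}

We first show that any allocation accepted in Step~3 is good enough.

\begin{lemma}\label{lem:sound}
Let $(x,y)$ solve $\mathrm{LP}(N)$, and suppose that each group $S_w$ has total installed capacity at least $E_w/\beta$. Then in polynomial time we can assign every client within $25$ hops, so that a location with capacity $c$ serves at most $\ceil{14\beta c}$ clients.
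\end{lemma}
\begin{proof}
We have $y_{wp}\le2\floor{y_{wp}/2}+2$, and the powers $2^p\le\deg w$ sum to at most $2\deg w$. Hence $\sum_p2^py_{wp}\le2V_w+4\deg w$, and~\eqref{L2} gives
\[
\sum_j x_{jw}\le D_w+4V_w+9\deg w .
\]
The right side is an integer. By~\eqref{L1} and flow integrality, we can send each client to a group in which it has a neighbor, with at most $D_w+4V_w+9\deg w$ clients sent to $S_w$.

Now, simultaneously for all leaders $w$, take $9\deg w$ of the clients sent to $S_w$ (or all of them, if there are fewer) and redirect them to the group containing $w$. A group $S_v$ keeps at most $D_v+4V_v$ clients and gains at most $\sum_{w\in W\cap S_v}9\deg w=9D_v$. It ends with at most $10D_v+4V_v\le14E_v$ clients, which is at most $14\beta$ times its installed capacity. So its clients can be divided among its locations with at most $\ceil{14\beta c}$ on a capacity $c$.

It remains to count hops, using Theorem~\ref{thm:decomp}(a). A client first sent to $S_w$ is within $9$ hops of $w$. It is served either in $S_w$, within $8$ hops of $w$, or in the group containing $w$, within $16$ hops of $w$. The total is at most $25$.
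\end{proof}

Next we show that the procedure does not fail at the optimal radius.

\begin{lemma}\label{lem:complete}
If $r=\opt$, there is a profile $N$ such that $\mathrm{LP}(N)$ has a solution, and every solution of it gives a feasible instance $\mathcal I$.
\end{lemma}
\begin{proof}
Fix an optimal solution. Let $\ell_i$ be the number of clients it serves at location $i$, and write $\ell(A)=\sum_{i\in A}\ell_i$. By Theorem~\ref{thm:decomp}, we have $\ell_i\le\deg w$ for $i\in S_w$, and $\ell(S_w)\ge D_w$. Let $A_w\subseteq S_w$ be an inclusion-minimal set with $\ell(A_w)\ge D_w$. By minimality,
\begin{equation}\label{eq:reserve}
D_w\le\ell(A_w)\le D_w+\deg w .
\end{equation}
Call a location $i$, and the capacity installed there, \emph{spare} if $\ell_i>0$ and $i$ lies in no $A_w$. Let $M_p$ be the number of spare locations with $\ell_i\ge2^p$. By Claim~\ref{clm:profile}, there is a profile $N$ with $N_p\le M_p\le2N_p$ for all $p$.

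\medskip\noindent\emph{The LP has a solution.}
Set $x^*_{jw}=1$ if the optimum serves $j$ in $S_w$, and $x^*_{jw}=0$ otherwise. Let $y^*_{wp}$ be the number of spare locations $i\in S_w$ with $2^p\le\ell_i<2^{p+1}$. The variables fixed to $0$ are indeed $0$, and \eqref{L1} and \eqref{L3} are clear. The spare locations of $S_w$ serve at most $2\sum_p2^py^*_{wp}$ clients, so \eqref{L2} follows from~\eqref{eq:reserve}. The left side of \eqref{L4} equals $M_p\le2N_p$.

\medskip\noindent\emph{The instance $\mathcal I$ is feasible.}
Let $(x,y)$ be any solution of $\mathrm{LP}(N)$. For all $w$ and $p$, let machine $w$ make $\floor{y_{wp}/2}$ \emph{requests} of size $2^p$. By~\eqref{L4}, at most $N_p\le M_p$ requests have size $2^p$ or more. At least $M_p$ spare capacities have value $2^p$ or more. So, going through the requests from largest to smallest, we can grant each one its own spare capacity of at least the requested size.

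Machine $w$ now has two candidate sets of jobs. The capacities granted to its requests have total at least $V_w$, and by~\eqref{L3} there are at most $|S_w|$ of them. The capacities that the optimum installs in $A_w$ have total at least $D_w$, and again there are at most $|S_w|$ of them. All these sets, over all machines, are pairwise disjoint. Giving each machine the candidate set with the larger total meets every demand $E_w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
The procedure solves at most $4n^2$ linear programs and allocation instances, all of polynomial size. By Lemma~\ref{lem:complete} it succeeds for $r=\opt$, so the least $r$ for which it succeeds is at most $\opt$. By Lemma~\ref{lem:sound}, its output for that $r$ has radius at most $25\cdot\opt$ and violation at most $14\beta$.
\end{proof}

\section{Package-Merge for \alloc: Proof of Theorem~\ref{thm:alloc}}\label{sec:alloc}

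Fix a feasible instance. We ignore machines of demand zero, so $f_i\ge1$ for all $i$. In this section, powers of two may have negative exponents. For job $j$, let $s_j$ be the power of two in $(c_j/2,c_j]$. For machine $i$, let $R_i$ be the power of two in $(D_i/8,D_i/4]$.

A \emph{package} is a non-empty set $P$ of jobs. Its \emph{size} is $\sum_{j\in P}s_j$ and its \emph{grade} is $\min_{j\in P}s_j$. Machine $i$ \emph{accepts} the packages of grade at least $R_i/f_i$.

\subsection{Algorithm Description}

The algorithm keeps a set of \emph{waiting} machines and a list of disjoint packages. Initially all machines are waiting, and the list consists of the single jobs in non-decreasing order of $s_j$. While some machine is waiting, let $s$ be the size of the first package in the list, and perform one of two steps.
\begin{itemize}
\item {\bf Serve.} If some waiting machine $i$ has $R_i\le s$, give it the first package in the list that it accepts. Remove the package from the list and $i$ from the waiting set.
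\item {\bf Merge.} Otherwise, consider the packages of size $s$. If their number is odd, discard the first. Split the rest into consecutive pairs, and replace each pair, in place, by its union.
\end{itemize}
The algorithm fails if the list is empty or the machine to be served accepts no package. At the end, a machine holding more than $f_i$ jobs keeps any $f_i$ of them.

\subsection{Algorithm Analysis}

A \emph{cover} is a way of distributing packages from the list so that each waiting machine $i$ gets only packages that it accepts, of total size at least $R_i$. We maintain two invariants.
\begin{enumerate}
\item[I1.] All sizes in the list are powers of two, and both size and grade are non-decreasing along the list.
\item[I2.] A cover exists.
\end{enumerate}
Invariant I1 holds initially and is preserved by Serve. Merge replaces a prefix of the list by packages of size $2s$, each with the grade of its first half. All later packages have size at least $2s$, so Merge preserves I1 too. We turn to I2.

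\begin{claim}\label{clm:init}
A cover exists initially.
\end{claim}
\begin{proof}
Take an allocation that meets all demands. The jobs of machine $i$ have total size more than $D_i/2\ge2R_i$. There are at most $f_i$ of them, so those with $s_j<R_i/f_i$ have total size less than $R_i$. The others are accepted by $i$ and have total size at least $R_i$.
\end{proof}

\begin{claim}\label{clm:serve}
Serve preserves I2.
\end{claim}
\begin{proof}
Suppose machine $i$ is given $P$. In a cover, $i$ holds some package $P'$ that it accepts, so $P'$ is $P$ or comes later in the list. By I1, the size and grade of $P'$ are at least those of $P$. If another machine holds $P$ in the cover, give it $P'$ instead. The other machines are now covered without $P$.
\end{proof}

\begin{claim}\label{clm:merge}
Merge preserves I2.
\end{claim}
\begin{proof}
Call the packages of size $s$ \emph{small}, and take a cover. The target $R_i$ of every waiting machine is a multiple of $2s$, and so is the size of every package that is not small. A machine holding an odd number of small packages therefore has total size at least $R_i+s$, and can give one up. So we may assume that each machine holds an even number of small packages. Pair them up within each machine, and let $Q_1,\dots,Q_m$ be the unions of these pairs, in non-increasing order of grade.

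For each $t\le m$, the sets $Q_1,\dots,Q_t$ consist of $2t$ small packages whose grades are at least that of $Q_t$. By I1, the last $2t$ small packages in the list also have grade at least that of $Q_t$. Merge turns these into its last $t$ new packages. Hence the $t$-th new package from the end has grade at least that of $Q_t$, and it has the same size $2s$. Substituting it for $Q_t$, for every $t$, gives a cover from the new list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alloc}]
By Claims~\ref{clm:init}--\ref{clm:merge}, a cover always exists. So every waiting machine accepts some package in the list, and the algorithm never fails. Each step shortens the list, so there are at most as many steps as jobs.

When machine $i$ is served, its package has size at least $s\ge R_i$. If it keeps the whole package, it has capacity at least $R_i$. Otherwise it keeps $f_i$ jobs, each with $c_j\ge s_j\ge R_i/f_i$, and again has capacity at least $R_i$. Since $R_i>D_i/8$, the allocation is $8$-approximate.
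\end{proof}

Taking $\beta=8$ in Theorem~\ref{thm:red} proves Theorem~\ref{thm:main}.

\section{Conclusion}

We reduced \hck to polynomially many instances of \alloc, losing constant factors in radius and capacity, and approximated \alloc within a constant by package-merge. Any better allocation algorithm can be substituted directly into the reduction. It remains open whether \alloc has a PTAS, as asked in~\cite{CKK}, and whether a constant radius can be combined with violation $1+\varepsilon$.

\end{document}
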